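# Heavy Higgs Bosons at Two Loops in $e^+e^-\to W_L^+W_L^-$ in the Aligned Two-Doublet Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effects of heavy Higgs bosons on $e^+e^-\to W_L^+W_L^-$ are calculated at two loops in the aligned, custodially symmetric two Higgs-doublet model, at lowest order in the gauge couplings. The term linear in $s$ is obtained for arbitrary heavy masses and quartic couplings. It is given in closed form with one dilogarithm, apart from the contribution of one trilinear coupling, which is a convergent parameter integral. The two-loop term grows quadratically with the heavy masses, although the $T$ parameter vanishes. For split spectra it can be as large as the one-loop term. For a degenerate spectrum the one-loop term vanishes, and the two-loop term is derived for all energies.

## 1 Introduction

Particles that take much of their mass from the Higgs vacuum expectation value leave effects in loops which do not fade as they become heavy. The additional scalars of the two Higgs-doublet model (THDM) can be of this kind. The data now favor alignment, in which the light Higgs boson has the couplings of the Standard Model (SM). They also favor custodial symmetry, in which the charged Higgs boson is degenerate with a neutral one. Neither condition forces the heavy scalars to decouple.

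Production of longitudinal $W$ pairs is sensitive to such particles, because corrections to the triple gauge vertices are enhanced by $s/m_W^2$ [1]. Kanemura and Tohyama [2] calculated $\delta(s)=\sigma_{\rm THDM}/\sigma_{\rm SM}-1$ at one loop with the equivalence theorem. They found that the part quadratic in the heavy masses is proportional to $T$, while the term linear in $s$ is at most logarithmic in them. Malinský and Hořejší [3] later removed the equivalence-theorem approximation, still at one loop.

Two-loop scalar corrections in the THDM are known for the $\rho$ parameter [4], the Higgs self-coupling [5] and $h\to\gamma\gamma$ [6]. For the triple gauge vertices they are known in the SM with a heavy Higgs boson [7]. Haisch, Martellini and Stefanek [8] recently obtained the two-loop $S$ and $T$ parameters for a $Z_2$-odd singlet, by effective-theory and dispersive methods related to those used below. We know of no two-loop result for $W$-pair production in the THDM.

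In this paper we calculate that correction in the aligned, custodially symmetric model, which contains the mass pattern used in the figures of Ref. [2]. We find a term of order $sM_{\rm Higgs}^2/(4\pi v)^4$, given in Eq. (22). Thus the quadratic mass dependence is tied to $T$ only at one loop. The new term also survives in two limits in which the one-loop term is suppressed: degenerate masses, and large masses at fixed couplings.

Section 2 gives a parametric rule for the vertices, and Sec. 3 defines the model. The calculation is in Sec. 4. The result, its checks and its size are presented in Sec. 5, and Sec. 6 concludes.

## 2 $W^+W^-Z^0$ and $W^+W^-\gamma$ vertices

We work at lowest order in the gauge couplings and neglect the Yukawa couplings and $m_h$. This requires $m_W^2$, $m_h^2$ and $m_t^2$ to be small compared with $s$ and the heavy squared masses. The equivalence theorem [9] replaces $W_L^\pm$ by Goldstone bosons $w^\pm$. The amplitude is then fixed by the matrix elements of the weak currents between the vacuum and $w^+w^-$.

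Let the scalar sector have an $O(4)$ symmetry broken to $O(3)$, so that $T=0$. The weak isospin and hypercharge currents are half the sum and half the difference of an unbroken and a broken current. The broken current is odd under the element $-1$ of $O(3)$, so it does not produce $w^+w^-$. The photon and $Z^0$ vertices are therefore multiplied by the same form factor $F(s)$. In our approximation $F=1$ in the SM, and for either electron helicity

$$\delta(s)=|F(s)|^2-1. \tag{1}$$

To calculate $F$ we use the electric-network form of Feynman graphs [10]. Take a one-particle-irreducible self-energy graph of $w$, with external legs at the points $+$ and $-$. Regard its Schwinger parameters $\alpha_e$ as resistances, and let $R_{uu'}$ be the resistance between two points. The graph contributes $-C_G\langle e^{-p^2R_{+-}}\rangle$ to the Euclidean inverse propagator. Here $C_G$ contains the couplings and symmetry factors, and

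$$\langle X\rangle=\int\prod_e d\alpha_e\,\frac{e^{-\sum_e\alpha_em_e^2}}{(4\pi)^{Ld/2}\,U^{d/2}}\,X ,\qquad d=4-2\epsilon ,$$

where $L$ is the number of loops and $U$ is the first Symanzik polynomial.

Now attach the gauge boson at a point $u$ of a line. For massless external legs, the Gaussian momentum integrals give the factor $e^{s\rho(u)}$, with

$$\rho(u)=\tfrac12\,(R_{+u}+R_{u-}-R_{+-}).$$

They also replace the momentum at the vertex by $I(u)$ times the external one, up to terms removed by conservation of the electron current. Here $I(u)$ is the current at $u$ when a unit current flows from $+$ to $-$. Hence

$$F(s)=\frac{\Gamma(s)}{\Gamma(0)},\qquad \Gamma(s)=1+\sum_G C_G\Big\langle\int_{\cal P} du\,I(u)\,e^{s\rho(u)}\Big\rangle . \tag{2}$$

The path $\cal P$ follows the $O(3)$ index from $+$ to $-$. Closed index loops do not couple, since the generators are traceless. Graphs with both legs at one point have $I=0$ and drop out. The identity $\int_{\cal P} I\,du=R_{+-}$ is the Ward identity: $\Gamma(0)$ is the coefficient of the kinetic term.

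At order $s$ we need $W=\int_{\cal P} I\rho\,du$. Along a segment of line $e$ the current is constant and $\rho''=-2G_e$, where $G_e=\partial\ln U/\partial\alpha_e$. A segment of length $\sigma$ therefore contributes

$$I\,\sigma\left[\tfrac12(\rho_{\rm start}+\rho_{\rm end})+\tfrac16G_e\sigma^2\right], \tag{3}$$

with $\rho=0$ at the external points.

## 3 Two Higgs-Doublet Model

In the Higgs basis we write the doublets as real four-vectors, $\phi=(w^i,v+h)$ and $\chi=(\chi^i,S)$, with $i=1,2,3$. The general $O(4)$-invariant potential without $h$–$S$ mixing is

$$V=\frac\lambda4(\phi^2-v^2)^2+\frac{M^2}{2}\chi^2+\frac{a}{2v^2}\phi^2\chi^2+\frac{\Delta}{2v^2}(\phi\cdot\chi)^2+\frac{c}{v^2}\chi^2(\phi\cdot\chi)+\frac{\lambda'}{4}(\chi^2)^2 . \tag{4}$$

The triplet $\chi^i$ and the singlet $S$ have squared masses

$$x=m_{H^\pm}^2=M^2+a,\qquad y=x+\Delta .$$

In the CP-conserving model with a softly broken discrete symmetry, $M$ is the usual soft-breaking scale, and Eq. (4) is realized in two ways [11]:

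- $m_{A^0}=m_{H^\pm}$. Then $S=H^0$ and $c^2=(m_{H^0}^2-M^2)^2\cot^22\beta$.
- $m_{H^0}=m_{H^\pm}$ and $(m_{H^0}^2-M^2)\cot2\beta=0$. Then $S=A^0$ and $c=0$.

In the inert doublet model either degeneracy suffices, and $c=0$.

We take $x$ and $y$ to be the real parts of the squared pole masses, and $v^{-2}=\sqrt2G_F$. Counterterms keep $\langle\chi\rangle$, $m_h$ and the $h$–$S$ mixing at zero, so that $\lambda=0$ at tree level. The parameters $a$ and $c$ first enter $F$ at two loops, and their tree-level definitions suffice. We use the notation

$$\kappa=\frac1{(4\pi v)^2},\qquad \bar t=1-t,\qquad m(t)=tx+\bar ty,\qquad P(t)=\frac{t^3\bar t}{6},$$

$$\tau=\frac y\Delta,\qquad \ell=\ln\frac yx,\qquad \Phi_L(t)=m(t)^{-1-L\epsilon}.$$

The $\overline{\rm MS}$ scale is set to one. Integrals without limits run from 0 to 1, and primes on functions denote $d/dt$.

## 4 $e^+e^-\to W_L^+W_L^-$ at two loops

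### One-loop term

The only graph is a circle with a triplet arc and a singlet arc, and $C_G=\Delta^2/v^2$. If the triplet occupies a fraction $t$ of the circle, then $I=\bar t$. Equation (2) gives $F^{(1)}=\kappa\Delta^2\Psi(s;x,y)$, where

$$\Psi(s;x,y)=\int dt\,\bar t\int_0^tdu\left[\frac1{m(t)-su(t-u)-i0}-\frac1{m(t)}\right]. \tag{5}$$

This is the triangle graph of Ref. [2]. Its term of order $s$ is $\kappa sS_1$, with

$$S_1=\Delta\int dt\,P\,\Phi_1'\ \xrightarrow{\ \epsilon\to0\ }\ \Big(\tfrac23\tau^3-\tfrac12\tau^2\Big)\ell-\tfrac23\tau^2+\tfrac16\tau+\tfrac1{36}. \tag{6}$$

Shifts $u_x,u_y$ of the squared masses change $S_1$ by ${\cal R}[\Phi_1;u_x,u_y]$, where

$$\begin{aligned}{\cal R}[f;u_x,u_y]&=\int dt\,P\,[\,2(u_y-u_x)f'-(tu_x+\bar tu_y)f''\,]\\&=-\tfrac16u_xf(1)-\int dt\,t(1-2t)(tu_x+\bar tu_y)f .\end{aligned} \tag{7}$$

### Two-loop graphs

We first set $c=\lambda'=0$, and restore both couplings at the end of this section. For $s\ll x,y$ we use the large-mass expansion [12]. It expresses a dimensionally regularized graph as a sum over subgraphs that contain all heavy lines, each Taylor expanded in its external momenta. There are two contributions here. In the hard part the whole graph is expanded. In the soft part only the heavy loop is expanded.

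The graphs are generated in a background $\phi=vn$ with $n^2=1$ and $n^i=w^i/v$. The mass matrix of $\chi$ is $x+\Delta nn^T$, and the $\chi_A\chi_B\phi_C$ vertex is

$$\frac1v\,[\,2a\,n_C\delta_{AB}+\Delta(n_A\delta_{BC}+n_B\delta_{AC})\,].$$

Let ${\cal G}$ be the heavy propagator and ${\cal D}$ the massless one. The figure-eight graph with a light loop is scaleless, so the two-loop effective action is

$$-\frac1{4v^2}\int_{X,Y}\Big[4a^2(n{\cal D}n)\,{\rm tr}\,{\cal GG}+2\Delta^2(n{\cal G}n)\,{\rm tr}\,{\cal GD}+2\Delta^2\,n{\cal GDG}n+8a\Delta\,n{\cal GGD}n\Big]. \tag{8}$$

Each propagator joins the vertices $X$ and $Y$.

We expand Eq. (8) to second order in $w$. An external leg enters either through an $n$ at the end of an index chain, or as an insertion $-\Delta w/v$ in a heavy line. In both cases it converts a singlet into a triplet. Two insertions in a trace divide it into two arcs, either of which can be the triplet. A trace without insertions is a triplet, with weight 3, or a singlet.

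Call the heavy lines 1 and 2 and the light line 3. Then $U=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$. Up to symmetry there are two positions for the legs.

**Both legs on line 1, ends included.** Let their distance be $p$, and let the outer segments have lengths $q_1$ and $q_2$, with $q=q_1+q_2=\alpha_1-p$. A current $pG_1$ flows through the outer segments. It divides into $p\alpha_3/U$ on line 2 and $p\alpha_2/U$ on line 3. At the two vertices $\rho$ equals $q_1(H+q_2G_1)$ and $q_2(H+q_1G_1)$, where $H=\alpha_2\alpha_3/U$. For the direct path, and for the outer path through line $j=2,3$, Eq. (3) gives

$$\begin{aligned}W_0&=\tfrac16G_1p^3(1-pG_1),\\ W_j&=p\left[\tfrac16q^3G_1^2+\tfrac12q^2G_1H+\tfrac12qH^2+\tfrac16H\alpha_j^2G_j\right].\end{aligned} \tag{9}$$

These depend only on $q$. When both legs are insertions, the integral over $q_1$ thus gives a factor $q$.

**One leg on each heavy line.** Let their distances from $Y$ be $p_1,p_2$, and put $p_i'=\alpha_i-p_i$. Then

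$$I_1=1-p_1G_1-\frac{p_2\alpha_3}U,\quad I_2=1-p_2G_2-\frac{p_1\alpha_3}U,\quad \rho_Y=\frac{p_1p_2\alpha_3}U,\quad \rho_X=\frac{p_1'p_2'\alpha_3}U .$$

The path through $Y$ alone, and the path through $Y$, line 3 and $X$, give

$$\begin{aligned}W_4&=I_1p_1\big(\tfrac12\rho_Y+\tfrac16G_1p_1^2\big)+I_2p_2\big(\tfrac12\rho_Y+\tfrac16G_2p_2^2\big),\\ W_5&=I_1p_1\big(\tfrac12\rho_Y+\tfrac16G_1p_1^2\big)+(I_1-I_2)\alpha_3\big(\tfrac12\rho_X+\tfrac12\rho_Y+\tfrac16G_3\alpha_3^2\big)\\&\quad+(1-I_2)p_2'\big(\tfrac12\rho_X+\tfrac16G_2p_2'^2\big).\end{aligned} \tag{10}$$

### Hard part

Measure all lengths in units of $\alpha_1+\alpha_2$, so that $\alpha_1=z$, $\alpha_2=\bar z=1-z$ and $U=\alpha_3+r$ with $r=z\bar z$. Let $t$ be the heavy length that carries the triplet mass. For a graph with $k$ insertions, the integral over the overall scale gives $(-d/dt)^k\Phi_2(t)$.

Define $\widetilde W=\int_0^\infty d\alpha_3\,U^{-2+\epsilon}W$, and write the hard part of $F$ as $\kappa^2s{\cal H}$. The graphs of Eq. (8) without insertions have $p=z$ and give

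$$\begin{aligned}{\cal H}_0=\int dz\,\Big\{&2a^2[3\Phi_2(1)+\Phi_2(0)]\widetilde W_3+\Delta^2[3\Phi_2(1)+\Phi_2(z)]\widetilde W_0\\&+\Phi_2(1)\big[\Delta^2(\widetilde W_0+\widetilde W_2-\widetilde W_3)+4a\Delta(\widetilde W_0-\widetilde W_2+\widetilde W_3)\big]\Big\}.\end{aligned} \tag{11}$$

The other graphs have the following weights.

| Row | Path | $t$ | $k=1$ | $k=2$ |
|---|---|---|---|---|
| 1 | $W_0$ | $p$ | $4\Delta(a+\Delta)$ | $4(a+\Delta)^2q$ |
| 2 | $W_0$ | $1-q$ | $8\Delta^2+4a\Delta$ | $3\Delta^2q$ |
| 3 | $W_3-W_2$ | $1-q$ | $4a\Delta-2\Delta^2$ | 0 |
| 4 | $W_2$ | $1-p$ | $4a\Delta$ | $4a^2q$ |
| 5 | $W_3$ | $q$ | $4a\Delta$ | $\Delta^2q$ |
| 6 | $W_4$ | $p_1+p_2$ | 0 | $4a(a+\Delta)$ |
| 7 | $W_5$ | $p_1+p_2'$ | 0 | $\Delta^2$ |

The $k=2$ weights are the products of the two cubic couplings joined by the light line. For example, row 1 contains the square of the $SSh$ coupling $2(a+\Delta)/v$.

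Every $W$ is a polynomial of degree at most three in $\alpha_3$, divided by $U^2$. We therefore need only

$$\int_0^\infty d\alpha_3\,\alpha_3^j\,U^{-4+\epsilon}=r^{j-3+\epsilon}B(j+1,3-j-\epsilon).$$

The case $j=3$ has an infrared pole. With $N_I=1/\epsilon+11/6$ we obtain

$$\begin{aligned}\widetilde W_0&=\frac{p^3}{6\bar z}\left[\frac{1+z}{2z^2}-\frac{p(1+z+z^2)}{3z^3}\right],\\ \widetilde W_2&=p\left[\frac{q^3(1+z+z^2)}{18z^3\bar z}+\frac{q^2(1+2z)}{12z^2}+\frac{q\bar z}{6z}+\frac{\bar z(3-2z)}{36z}\right],\\ \widetilde W_3&=\widetilde W_2-\frac{p\bar z}6\left[N_I+\ln r+\frac{3-2z}{6z}\right],\\ \widetilde W_4&=\omega(z,p_1,p_2)+\omega(\bar z,p_2,p_1),\\ \widetilde W_5&=\omega(z,p_1,p_2)+\omega(\bar z,p_2',p_1')+\frac{zp_2-\bar zp_1}6\left[\frac{p_1p_2+p_1'p_2'}r-N_I-\ln r\right],\end{aligned} \tag{12}$$

where

$$\omega(z,p_1,p_2)=\frac{p_1^2}{36r}\left[(p_1+3p_2)(3-2p_1-2p_2)+\frac{p_1}z(3-2p_1-4p_2)-\frac{2p_1^2}{z^2}\right].$$

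The singularity of $\widetilde W_{0,2,3}$ at $\bar z=0$ is the ultraviolet subdivergence. Its $d$-dimensional form is $\bar z^{-1+\epsilon}/(1-\epsilon)$. Thus $\int_0^bd\bar z/\bar z$ stands for $N_U+\ln b$, with $N_U=1/\epsilon+1$.

For the graphs in Eq. (11) this gives

$$\widetilde W_0=\frac{z+2z^2}{36},\qquad \int dz\,\widetilde W_0=\int dz\,\widetilde W_2=\frac7{216},\qquad \int dz\,\widetilde W_3=\frac5{108}-\frac{N_I}{36}.$$

Let $K_i(t)$ be the integral of $\widetilde W$ in row $i$ at fixed $t$, and $K_i^q$ the same with the factor $q$. In rows 1–5 this is an integral over $z$, from $p$ or $q$ to 1. In row 6 it runs over $p_1<z<1-p_2$ and $0<p_1<t$, and in row 7 likewise with $p_2'$. Partial fractions in $z$ give

$$\begin{aligned}
K_1&=P\,(N_U+\ln\bar t-\ln t)+\tfrac1{36}t^2\bar t(2-5t),\\
K_2&=P\,(N_U+\ln t)+\tfrac1{36}\big[\bar t^2(6t^2-2t-1)\ln\bar t-t-\tfrac12t^2-\tfrac73t^3+5t^4\big],\\
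K_3&=-\tfrac1{36}\big[t^3(N_I+\ln t)+(5-6t+t^3)\ln\bar t+5t-\tfrac72t^2-2t^3\big],\\
K_4&=P\,(N_U+\ln t)+\tfrac1{36}\bar t\,\big[(3-6t^3)\ln\bar t+3t+2t^2-5t^3\big],\\
K_5&=P\,(N_U+\ln\bar t)+\tfrac1{36}\big[3t^3(1+2t)\ln t-\bar t^3(N_I+\ln\bar t)+\tfrac53-4t+11t^2-\tfrac{41}3t^3+5t^4\big],\\
K_6&=\tfrac1{36}\big[t^4(8t-9)\ln t+\bar t^2(2-3t^2-8t^3)\ln\bar t+t\bar t(2-t-2t^2)\big],\\
K_7&=\tfrac1{36}\big[-N_It\bar t(1-2t)+\tfrac15t^4(16t-15)\ln t+\tfrac15\bar t^2(6-8t+3t^2-16t^3)\ln\bar t\\&\qquad\quad+\tfrac1{15}t(43-96t+76t^2-23t^3)\big],\\
K_1^q&=\bar tP\,(N_U+\ln\bar t)-\tfrac1{36}t^3\big[(3-10t+6t^2)\ln t+\bar t(4-5t)\big],\\
K_4^q&=tP\,(N_U+\ln t)-\tfrac1{36}\bar t\,\big[\bar t(8-t-4t^2-6t^3)\ln\bar t+8t-5t^2-5t^3+5t^4\big].
\end{aligned} \tag{13}$$

In terms of these kernels,

$$\begin{aligned}{\cal H}={\cal H}_0&-\int dt\,\Phi_2'\big[4\Delta(a+\Delta)K_1+(8\Delta^2+4a\Delta)K_2+(4a\Delta-2\Delta^2)K_3+4a\Delta(K_4+K_5)\big]\\&+\int dt\,\Phi_2''\big[4(a+\Delta)^2K_1^q+3\Delta^2\bar tK_2+4a^2K_4^q+\Delta^2tK_5+4a(a+\Delta)K_6+\Delta^2K_7\big].\end{aligned}$$

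We now integrate by parts. One term needs separate treatment, for which we use $\int dt\,(1/m)'\ln\bar t=-\ell/x$. The result is

$${\cal H}=-N_U\,{\cal R}[\Phi_2;\sigma_x,\sigma_y]-\tfrac16N_I\,{\cal C}[\Phi_2]+\hat{\cal H}, \tag{14}$$

with $\sigma_x=4a^2+\Delta^2$, $\sigma_y=4(a+\Delta)^2+3\Delta^2$ and

$${\cal C}[f]=a^2f(1)+\tfrac13(a+\Delta)^2f(0)-\int dt\,\big[2a\Delta(1-2t)+\Delta^2\bar t(2-3t)\big]f , \tag{15}$$

$$\hat{\cal H}=\frac5{54}\left[\frac{3a^2}x+\frac{(a+\Delta)^2}y\right]-\frac{a^2}{3x}-\frac{\Delta^2\ell}{6x}+\int dt\,\frac{a^2k_1+a\Delta k_2+\Delta^2k_3}{m}. \tag{16}$$

Writing $\Lambda=\ln(t/\bar t)$, the three functions are

$$\begin{aligned}k_1&=\tfrac29\big[(-9t+42t^2-40t^3)\Lambda-7\ln\bar t-22t\bar t\,\big],\\ k_2&=\tfrac19\big[(-36t+156t^2-80t^3)\Lambda+(4+36t)\ln\bar t-3-44t+188t^2-120t^3\big],\\ k_3&=\tfrac1{18}\big[(18t+63t^2-16t^3)\Lambda+(29-72t+90t^2)\ln\bar t-9-67t+256t^2-180t^3\big].\end{aligned}$$

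### Soft part

The light line is not scaleless only if the gauge boson attaches to it. The graph then describes $P$-wave rescattering of two Goldstone bosons through the heavy loop. Vertices without derivatives have no $P$ wave, and those with four derivatives contribute at order $s^2$.

The two-derivative action generated by the heavy loop is $\frac12Z_h(\partial h)^2+\frac12Z_w\,\phi^2(\partial n)^2$, with

$$Z_h-1=\kappa\big[a^2\Phi_1(1)+\tfrac13(a+\Delta)^2\Phi_1(0)\big],\qquad Z_w-1=\kappa\Delta^2\int dt\,t\bar t\,\Phi_1 .$$

The dependence of $Z_w$ on $h$ follows from $v^2\to\phi^2$, with $a,\Delta\propto v^2$ and $M$ fixed. The $hww$ coupling, relative to its SM value, is

$$g_h=Z_h^{-1/2}\,\frac{d\,(|\phi|\sqrt{Z_w})}{d|\phi|}.$$

Using $v^2\partial m/\partial v^2=a+\bar t\Delta$ and one integration by parts, we find

$$1-g_h^2=Z_h-Z_w-2v^2\frac{\partial Z_w}{\partial v^2}=\kappa\,{\cal C}[\Phi_1]. \tag{17}$$

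The Goldstone scattering amplitude is therefore $(1-g_h^2)s/v^2$. For an amplitude $s/v^2$, the rescattering graph is the chiral loop of the pion form factor [13],

$$\frac{\kappa s}{2(d-1)}\left[\frac1\epsilon+2-\ln(-s)\right].$$

Hence

$$F_{\rm soft}=\frac{\kappa^2s}6\,{\cal C}[\Phi_1]\left[\frac1\epsilon+\frac83-\ln(-s)\right]. \tag{18}$$

Its pole cancels the infrared pole of Eq. (14), which was found independently. The same mechanism produces the known logarithms in $S$ and $T$ when the Higgs couplings are modified [8, 14].

### Renormalization

The one-loop vertex is proportional to $1/v_0^2$, where $v_0$ is the expectation value of the bare field. In Eq. (2) it is divided by $\Gamma(0)=Z_w$. Since $v^2=Z_wv_0^2$, this division just replaces $v_0$ by the physical $v$.

Only the masses remain. The one-loop self-energies give the bare values

$$x_0=x+\kappa(\sigma_x/\epsilon+b_x),\qquad y_0=y+\kappa(\sigma_y/\epsilon+b_y),$$

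where

$$\begin{aligned}b_x&=4a^2(2-\ln x)+\Delta^2\Big[2-\ln y+\frac\Delta x\ln\Big|\frac\Delta y\Big|\Big],\\ b_y&=4(a+\Delta)^2(2-\ln y)+3\Delta^2\Big[2-\ln x-\frac\Delta y\ln\Big|\frac\Delta x\Big|\Big].\end{aligned} \tag{19}$$

By Eq. (7), these shifts cancel the ultraviolet pole of Eq. (14). Adding all parts and using $\Phi_L=(1-L\epsilon\ln m)/m+O(\epsilon^2)$, we obtain ${\rm Re}\,F^{(2)}=\kappa^2sS_2$, with

$$S_2=\hat{\cal H}+\frac16\,{\cal C}\!\left[\frac{\ln(m/s)+5/6}m\right]+{\cal R}\!\left[\frac{\ln m-1}m;\sigma_x,\sigma_y\right]+{\cal R}\!\left[\frac1m;b_x,b_y\right]. \tag{20}$$

The renormalization scale cancels between the last two terms.

### The couplings $\lambda'$ and $c$

The coupling $\lambda'$ enters through the figure-eight graph. Let $B_0$ be the bubble with squared masses $x$ and $y$ at zero momentum. With one leg on each loop, the graph gives $-4\lambda'B_0F^{(1)}$.

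With both legs on one loop, the graph shifts the masses in the propagators, and the splitting changes by $-2\lambda'\Delta B_0$. Expressing the one-loop graph through pole masses cancels these shifts. It leaves $+4\lambda'B_0F^{(1)}$ from the prefactor $\Delta^2$. Thus $\lambda'$ drops out, for every $s$.

The coupling $c$ generates terms linear in $\chi$ at one loop. Once $\langle\chi\rangle=0$ is imposed, the $w$–$\chi^i$ mixing is proportional to $p^2$ and vanishes on the external legs. An $h$–$S$ mixing of order $\kappa$ enters $F$ only at order $\kappa^3$. The only new two-loop term is therefore

$$-\frac{c^2}{v^2}\int_{X,Y}\big[(n{\cal G}n)\,{\rm tr}\,{\cal GG}+2\,n{\cal GGG}n\big].$$

It has no soft part, and Eqs. (9) and (10) apply unchanged. We now normalize $\alpha_1+\alpha_2+\alpha_3=1$ and write $\Phi=1/m$. Counting paths as before, the contribution to ${\rm Re}\,F^{(2)}$ is $\kappa^2sS_c$, with

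$$\begin{aligned}\frac{S_c}{c^2}=\;&2\int\frac{d\alpha_1\,d\xi}{(1-\alpha_1)_+\,[\alpha_1+(1-\alpha_1)\xi\bar\xi\,]^2}\Big\{[5\Phi(1)+\Phi(\alpha_1)]\,W_0\big|_{p=\alpha_1}\\&+\int_0^{\alpha_1}\!dp\,\big[9q\Phi''(p)-6\Phi'(p)+3q\Phi''(1-q)-10\Phi'(1-q)\big]W_0\\&+\int_0^{\alpha_1}\!dp\,\big[2q\Phi''(q+\alpha_2)-4\Phi'(q+\alpha_2)\big]W_2\\&+\int_0^{\alpha_1}\!dp_1\int_0^{\alpha_2}\!dp_2\,\big[6\Phi''(p_1+p_2)W_4+2\Phi''(p_1+\alpha_3+p_2')W_5\big]\Big\}\\&+{\cal R}\!\left[\frac{\ln m}m;4,24\right]+{\cal R}\!\left[\frac1m;\,4b(x;x,y),\,18b(y;y,y)+6b(y;x,x)\right].\end{aligned} \tag{21}$$

Here $\alpha_2=(1-\alpha_1)\xi$ and $b(p^2;x,y)=-\int dt\,\ln|tx+\bar ty-t\bar tp^2|$. The plus sign means that the rest of the integrand is subtracted at $\alpha_1=1$.

That endpoint is the only divergence. Its pole is $-c^2{\cal R}[\Phi_2;4,24]/\epsilon$, which cancels against the mass counterterms $4\kappa c^2/\epsilon$ and $24\kappa c^2/\epsilon$.

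## 5 Non-Decoupling Effects of Higgs Bosons

Since $m=\Delta(\tau-t)$, polynomial division reduces Eq. (20) to elementary integrals and

$$\int\frac{dt}{\tau-t}\,\Big\{1,\ \Lambda,\ \ln\frac my,\ \ln\bar t\Big\}=\Big\{\ell,\ \tfrac12\ell^2,\ -\tfrac12\ell^2,\ {\cal L}\Big\},\qquad {\cal L}={\rm Li}_2\Big(1-\frac yx\Big).$$

We arrive at the main result, valid for $s\ll x,y$ and for either sign of $\Delta$:

$$\boxed{\begin{aligned}\delta(s)&=2\kappa\Delta^2\,{\rm Re}\,\Psi(s;x,y)+2\kappa^2s\,(S_2+S_c)+O(\kappa^2s^2),\\ S_2&=\frac\eta6\ln\frac ys+\frac{a^2}\Delta J_1+aJ_2+\Delta J_3-\Delta^3\dot S_1\left[\frac1{x^2}\ln\Big|\frac\Delta y\Big|+\frac3{y^2}\ln\Big|\frac\Delta x\Big|\right].\end{aligned}} \tag{22}$$

The remainder is understood up to logarithms and higher loop orders. The functions are

$$\begin{aligned}
\eta&={\cal C}[1/m]=\frac{a^2}x+\frac{(a+\Delta)^2}{3y}+2a\big[(2\tau-1)\ell-2\big]-\Delta\big[(\tau-1)(3\tau-2)\ell+\tfrac72-3\tau\big],\\
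\dot S_1&=y\,\frac{\partial S_1}{\partial y}=\frac\tau6+\tau^2(\tau-1)\big[2-(2\tau-1)\ell\big],\\
J_1&=\big(\tau-\tfrac{10}3\tau^2+\tfrac{32}9\tau^3\big)\ell^2-\big(\tfrac23-\tfrac{28}9\tau+\tfrac{64}9\tau^2\big)\ell-\tfrac{14}9{\cal L}\\&\quad+\frac{32\tau+2}9+\frac5{36\tau}-\frac{7+2\ell}{12(\tau-1)},\\
J_2&=\big(\tfrac16+\tfrac53\tau-\tfrac{10}3\tau^2+\tfrac{32}9\tau^3\big)\ell^2-\big(\tfrac{23}{18}-11\tau+\tfrac{64}9\tau^2\big)\ell+\big(\tfrac49+4\tau\big){\cal L}\\&\quad+\frac{32\tau-33}9+\frac5{18\tau},\\
J_3&=\big(\tfrac16+\tfrac7{12}\tau+\tau^2-\tfrac49\tau^3\big)\ell^2-\big(\tfrac{25}{36}-\tfrac{131}{36}\tau+\tfrac{13}9\tau^2\big)\ell+\big(\tfrac{29}{18}-4\tau+5\tau^2\big){\cal L}\\&\quad+\frac{124\tau-67}{18}+\frac5{36\tau}-\frac1{6(\tau-1)}.
\end{aligned} \tag{23}$$

The term $S_c$ is given by Eq. (21), and vanishes for $c=0$. If all heavy masses are scaled up together, $S_1$ stays constant while $S_2$ grows as their square. Three limits show the content of the result and provide checks.

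**Small splitting.** For $|\Delta|\ll x$, all singular terms in Eq. (23) cancel, and

$$S_1\simeq\frac{\Delta^2}{120x^2},\qquad S_2\simeq\frac1x\left[\frac{8a^2+4a\Delta-\Delta^2}{36}\ln\frac xs+\frac59a^2+\frac5{18}a\Delta+\frac18\Delta^2\right]. \tag{24}$$

Both terms decouple at fixed quartic couplings, but the two-loop term does so more slowly. For $a=c=0$ their ratio is

$$\frac{\kappa S_2}{S_1}\simeq\kappa x\left[15-\frac{10}3\ln\frac xs\right].$$

This ratio does not depend on the quartic coupling. A two-loop term as large as the one-loop term therefore does not by itself signal strong coupling.

**Degenerate spectrum.** For $\Delta=0$ the one-loop term vanishes and there are no insertions. In each graph, two heavy lines without the gauge boson can be combined into a single line of squared mass $\mu^2$. Its spectral weight is $(4\pi)^{-2}\sqrt{1-4x/\mu^2}$. Contact terms drop out of Eq. (2). Without expanding in $s$, we obtain

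$$\delta(s)=2\kappa^2\,{\rm Re}\int_{4x}^\infty d\mu^2\sqrt{1-\frac{4x}{\mu^2}}\;\Big[8a^2\,\Psi(s;0,\mu^2)+12c^2\,\Psi(s;x,\mu^2)\Big]. \tag{25}$$

This holds below and above the threshold for heavy Higgs pairs. It is analogous to the dispersive representation of the gauge-boson self-energies in Ref. [8].

For small $s$ one has $\Psi(s;0,\mu^2)\simeq s\,[\ln(-\mu^2/s)-\frac16]/(6\mu^4)$. The weight $\sqrt{1-4x/\mu^2}/\mu^4$ integrates to $1/(6x)$, and the mean of $\ln\mu^2$ in this weight is $\ln x+8/3$. The $a^2$ term of Eq. (25) thus corresponds to

$$S_2=\frac{2a^2}{9x}\left[\ln\frac xs+\frac52\right].$$

This agrees with Eq. (24), including the constant, without any separation into hard and soft parts.

For the $c^2$ term, Eq. (21) reduces to

$$S_c=\frac{2c^2}x\int d\xi\,d\alpha\,\frac{\alpha^3\,\xi\bar\xi}{[\alpha+(1-\alpha)\xi\bar\xi\,]^4}.$$

The $\alpha$ integral is elementary. Integration by parts then leaves only $-\int d\xi\,\ln(\xi\bar\xi)/(1-\xi\bar\xi)=4\,{\rm Cl}_2(\pi/3)/\sqrt3$, where ${\rm Cl}_2$ is the Clausen function. For a common heavy mass $m_H$ in the softly broken model, we find

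$$\delta\simeq\frac{4s\,(m_H^2-M^2)^2}{9\,(4\pi v)^4\,m_H^2}\left\{\ln\frac{m_H^2}s+\frac52+\frac13\left[\frac8{\sqrt3}{\rm Cl}_2\Big(\frac\pi3\Big)-1\right]\cot^22\beta\right\}. \tag{26}$$

The deviation is positive throughout the range of this expansion.

**Heavy singlet.** For $y\gg x$ and $a=0$, individual terms of Eq. (22) contain $1/x$, $\ell^2$ and $\ell$. All of them cancel, leaving

$$S_1\to\frac16\Big(\ell-\frac{17}6\Big),\qquad S_2\to y\left[\frac{97}{18}-\frac{47\pi^2}{108}-\frac1{36}\ln\frac ys\right]. \tag{27}$$

The constant $17/6$ is the one known for a heavy SM Higgs boson [15]. The absence of $\ell$ in $S_2$ is expected, because below the singlet mass the $P$-wave coupling of a triplet pair to a Goldstone pair is fixed by $O(4)$. It provides a test of the finite terms in Eq. (13).

The following table evaluates the terms linear in $s$ from Eqs. (6), (22) and (26), for $c=0$ and $\sqrt s=500$ GeV. Masses are in GeV.

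| $m_{H^\pm}$ | Singlet mass | $M$ | One loop, $2\kappa sS_1$ | Two loops, $2\kappa^2sS_2$ |
|---|---|---|---|---|
| 600 | 600 | 0 | 0 | $1.3\times10^{-3}$ |
| 500 | 707 | 500 | $2.6\times10^{-4}$ | $2.4\times10^{-4}$ |
| 350 | 800 | 350 | $1.8\times10^{-3}$ | $1.6\times10^{-3}$ |
| 350 | 1200 | 350 | $4.5\times10^{-3}$ | $5.9\times10^{-3}$ |

The last two rows are the spectra of Ref. [2], with its 3 GeV splitting and $m_h$ dropped. There $s/4x\simeq0.5$, so higher powers of $s$ are not negligible, and the entries compare only the linear terms. The last row has $\Delta/v^2\simeq22$, where perturbation theory is doubtful. In all three split spectra, the two-loop correction roughly doubles the linear term.

## 6 Conclusion

We have calculated the two-loop effects of heavy Higgs bosons on $e^+e^-\to W_L^+W_L^-$ in the aligned, custodially symmetric THDM. Equations (21)–(23) give the complete scalar correction linear in $s$, and Eq. (25) gives the full energy dependence for a degenerate spectrum. The correction is quadratic in the heavy masses even though $T=0$, and it is independent of the quartic self-coupling of the heavy doublet. It is the leading scalar effect for degenerate masses, and it is comparable to the one-loop effect for the split spectra considered.

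The absolute deviations in our examples are below about one percent. In a comparison with data, the one-loop terms of higher order in the gauge couplings [3] must be added, and at weaker scalar coupling they can compete with the terms found here. We have not treated two-loop effects of misalignment, custodial breaking or Yukawa couplings, nor higher powers of $s$ for split spectra.
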